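\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\h}{\mathfrak h}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[Complex structures on two-step nilpotent Lie algebras]{The existence threshold for complex structures on two-step nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an intrinsic criterion for a real two-step nilpotent Lie algebra to admit a complex structure. For every type $(p,q)$ we then compute the exact dimension of the set of algebras that admit one. This determines all types whose generic algebra has no complex structure; the first occurs in dimension $14$. In those types, a generic algebra among the ones that have a complex structure has only one, up to sign and automorphism. We also prove that an even-dimensional two-step nilpotent algebra has a complex structure if its commutator ideal has dimension at most $2$, or if it is almost nonsingular and its commutator ideal has dimension at most $4$. Both bounds are sharp.
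\end{abstract}

\maketitle

\section{Introduction}

Let $\n$ be a real two-step nilpotent Lie algebra, with center $\z$ and commutator ideal $\n'$, so that $0\ne\n'\subset\z$. Put
\[
Z=\n',\qquad V=\n/\n',\qquad p=\dim Z,\qquad q=\dim V .
\]
The pair $(p,q)$ is the \emph{type} of $\n$. The bracket is a surjective linear map $\mu\colon\Lambda^2V\to Z$, and every such map defines a Lie algebra $V\oplus Z$ of type $(p,q)$.

A \emph{complex structure} on $\n$ is an endomorphism $J$ with $J^2=-1$ and vanishing Nijenhuis tensor. Equivalently, it is a complex subalgebra $\h=\{w+iJw:w\in\n\}$ with $\n_\C=\h\oplus\bar\h$. Every such $J$ is nilpotent of step $2$ or $3$ \cite{GZZ}, and it is $2$-step exactly when $J\n'\subset\z$ \cite[\S3]{Bar}.

\subsection*{Previous results}
Barberis \cite[\S\S5--6]{Bar} characterized the two-step nilpotent algebras that admit a complex structure. Her theorems construct them from auxiliary data, using a Hermitian metric and separate constructions for $2$-step and $3$-step $J$. As noted in \cite{BMT}, it is not straightforward to decide from this description whether a given algebra has a complex structure.

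For even-dimensional $\n$, existence is known when $\dim\n\le6$ \cite{Sal}, when $p=1$ \cite{Rol}, and when $\n$ is free \cite{Bar}. The strongest results we know of are due to Barberis, Moroianu and Tolcachier \cite{BMT}:
\begin{itemize}
\item exactly three two-step nilpotent algebras of dimension $8$ have no complex structure;
\item existence is unaffected by adding a factor $\R^2$, or by certain more general extensions, which gives examples without complex structures in every even dimension $\ge8$;
\item every even-dimensional $\n$ with $\dim\z=2$ has a complex structure.
\end{itemize}

\subsection*{New results}
For a complex subspace $L$ of $V_\C$ or of $(\n/\z)_\C$, let $[L,L]\subset Z_\C$ be the span of the brackets of its elements. For $M\subset Z_\C$, let $\Im M\subset Z$ be the set of imaginary parts of its elements. The \emph{central automorphisms} of $\n$ are the maps $1+T$ with $T\in\Hom(V,Z)$.

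Our first theorem replaces the two constructions of \cite{Bar} by one metric-free classification, and extracts an existence criterion from it.

\begin{main}\label{A}
Suppose that $\dim\n$ is even.
\begin{enumerate}
\item Complex structures on $\n$, modulo central automorphisms, correspond bijectively to triples $(L,M,\psi)$, where $L\subset V_\C$ and $M\subset Z_\C$ are complex subspaces with
\[
L+\bar L=V_\C,\qquad M\cap\bar M=0,\qquad [L,L]\subset M,
\]
and $\psi\colon L\cap V\to Z/\Im M$ is a real linear isomorphism. The structure is $2$-step if and only if $L\cap V\subset\z/\n'$.
\item The algebra $\n$ admits a complex structure if and only if there is a complex subspace $L\subset(\n/\z)_\C$ such that
\begin{equation}\label{star}\tag{$*$}
L+\bar L=(\n/\z)_\C\quad\text{and}\quad [L,L]\text{ contains no nonzero real vector.}
\end{equation}
\item Suppose that $\n$ admits a complex structure. Then it admits a $2$-step one, except exactly when $p$ is odd and $\z=\n'$. If $p$ is even, it admits one with $J\n'=\n'$.
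\end{enumerate}
\end{main}

That the exceptional algebras in (3) have no $2$-step complex structure is shown in \cite[\S4]{Bar}. The new assertion is that there are no other exceptions.

Our main result concerns all algebras of a given type. Let $p+q$ be even and $1\le p\le\binom q2$. Let
\[
\cC_{p,q}\subset P_{p,q}=\Hom(\Lambda^2\R^q,\R^p)
\]
be the set of surjective brackets whose Lie algebra admits a complex structure. This set is semialgebraic. A property holds for a \emph{generic} element of a semialgebraic set if it holds outside a semialgebraic subset of smaller dimension. For $P_{p,q}$ this means that it holds on a nonempty Zariski open set. Define
\[
\delta(p,q)=\Big\lfloor\frac{q^2}4\Big\rfloor-\Big\lceil\frac p2\Big\rceil\left(\binom{\lceil q/2\rceil}2-\Big\lfloor\frac p2\Big\rfloor\right).
\]

\begin{main}\label{B}
Write $\delta=\delta(p,q)$.
\begin{enumerate}
\item The codimension of $\cC_{p,q}$ in $P_{p,q}$ is exactly $\max(0,-2\delta)$. In particular, $\cC_{p,q}$ has nonempty interior if and only if $\delta\ge0$.
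\item If $\delta>0$, a generic algebra of type $(p,q)$ admits a complex structure.
\item If $\delta<0$, a generic algebra of type $(p,q)$ admits no complex structure, and a generic member of $\cC_{p,q}$ admits exactly one up to sign and automorphism.
\item We have $\delta<0$ exactly in the following cases:
\[
\begin{array}{ll}
q\ge9\text{ odd}, & 5\le p\le (q^2-1)/4-5;\\[2pt]
q=12, & 8\le p\le22;\\[2pt]
q\ge14\text{ even},\quad & 6\le p\le q(q-2)/4-6.
\end{array}
\]
We have $\delta=0$ exactly for $(p,q)=(5,7),(7,7),(10,10),(6,12),(24,12)$.
\end{enumerate}
\end{main}

For the five types with $\delta=0$ we prove that $\cC_{p,q}$ has nonempty interior, but we do not decide whether it is dense.

By Theorem \ref{B}, for every even $n\ge14$ a generic algebra of type $(5,n-5)$ has no complex structure, and $14$ is the least dimension in which non-existence is generic for some type. Rational brackets are dense, so by Malcev's criterion these types contain a dense set of algebras of compact nilmanifolds without invariant complex structures. Also, if $p+q=n$, then $\dim\cC_{p,q}=\frac38pq^2+O(n^2)$. Maximizing over the type shows that the $n$-dimensional two-step nilpotent algebras with a complex structure depend on $n^3/18+O(n^2)$ parameters, against $2n^3/27+O(n^2)$ for all of them.

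The last theorem has no genericity assumption. Call $\n$ \emph{almost nonsingular} if $\lambda\circ[\,,]$ is nondegenerate on $\n/\z$ for some $\lambda\in Z^*$. This includes the nonsingular algebras, such as those of Heisenberg type, and their products with abelian algebras.

\begin{main}\label{C}
An even-dimensional two-step nilpotent Lie algebra $\n$ admits a complex structure in each of the following cases:
\begin{enumerate}
\item $\dim\n'\le2$;
\item $\dim\n'\le4$ and $\n$ is almost nonsingular.
\end{enumerate}
For every $p\ge3$ there is an even-dimensional $\n$ with $\dim\n'=p$ and no complex structure. For $p\ge5$ it can be chosen almost nonsingular.
\end{main}

Since $\n'\subset\z$, case (1) already contains the existence theorem of \cite{BMT} for $\dim\z=2$.

\subsection*{Sources of the methods}
When $J\n'=\n'$, the condition $[L,L]\subset M$ is the Riemann relation for principal holomorphic torus bundles in Catanese \cite{Cat}. For even $p$, his Appell--Humbert space is an open subset of the variety $F(\mu)$ used below. Bounding isotropic subspaces of generic alternating maps by an incidence count is a classical technique; see \cite{BGH}. Such a count gives the upper bound on $\dim\cC_{p,q}$. The lower bound, generic existence and uniqueness require the estimates for pairs and triples of solutions in Sections \ref{s:est} and \ref{s:B}. We use the standard dimension theory of semialgebraic sets and maps \cite{BCR} without further comment.

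\section{Proof of Theorem \ref{A}}

Let $E$ be a real vector space. Call a complex subspace $L\subset E_\C$ \emph{spanning} if $L+\bar L=E_\C$. In that case, put $S=L\cap E$, so that $L\cap\bar L=S_\C$, and choose a complement $L_0$ of $S_\C$ in $L$. Then
\begin{equation}\label{split}
E_\C=S_\C\oplus L_0\oplus\bar L_0,\qquad \dim S=2\dim_\C L-\dim E .
\end{equation}
Take a basis $s_1,s_2,\dots$ of $S$. Replace $S_\C$ by the span of $s_1+is_2,\ s_3+is_4,\dots$, together with the last basis vector if $\dim S$ is odd. This shows:
\begin{equation}\label{shrink}
\text{every spanning subspace of $E_\C$ contains one of dimension $\lceil \tfrac12\dim E\rceil$.}
\end{equation}
For a complex subspace $M\subset Z_\C$, the conditions $M\cap Z=0$ and $M\cap\bar M=0$ are equivalent. They hold if and only if the annihilator $M^\perp\subset Z_\C^*$ is spanning.

\subsection*{Part (1)}
Fix a vector space splitting $\n=V\oplus Z$. A complex subspace $\h\subset\n_\C$ is the same as a triple $(L,M,\varphi)$, where $L$ is its projection to $V_\C$, $M=\h\cap Z_\C$, and $\varphi\colon L\to Z_\C/M$ is complex linear:
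\[
\h=\{v+z: v\in L,\ z+M=\varphi(v)\}.
\]
It is a subalgebra if and only if $[L,L]\subset M$.

The condition $\n_\C=\h\oplus\bar\h$ says that $\dim\h=(p+q)/2$ and $\h\cap\n=0$. It forces $L$ to be spanning and $M\cap Z=0$, so assume these two properties. Put $S=L\cap V$. Then
\[
\dim S=2\dim L-q,\qquad \dim (Z/\Im M)=p-2\dim M .
\]
Hence $\dim\h=(p+q)/2$ if and only if these two numbers are equal. Define
\[
\psi\colon S\to Z/\Im M,\qquad \psi(v)=\Im\varphi(v).
\]
We have $\psi(v)=0$ if and only if $\varphi(v)$ has a real representative. So $\h\cap\n=0$ if and only if $\psi$ is injective. Therefore $\n_\C=\h\oplus\bar\h$ if and only if $\psi$ is an isomorphism.

Every $\psi$ occurs: lift it to $\tilde\psi\colon S\to Z$, and take $\varphi=i\tilde\psi$ on $S$ and $\varphi=0$ on $L_0$.

The automorphism $1+T$ fixes $L$ and $M$ and adds $T|_L$ to $\varphi$, so it fixes $\psi$. Conversely, suppose that $\varphi$ and $\varphi'$ give the same $\psi$. Lift $\varphi'-\varphi$ to a real linear map $S\to Z$ on $S$, and to a complex linear map $L_0\to Z_\C$ on $L_0$. Extend to $\bar L_0$ by conjugation. By \eqref{split} this defines a real map $T\colon V\to Z$, and $1+T$ takes $\varphi$ to $\varphi'$.

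Finally, the projection of $w+iJw$ to $V_\C$ is real if and only if $Jw\in Z$. So $S$ is the image of $J\n'$ in $V$. Thus $J\n'\subset\z$ if and only if $S\subset\z/\n'$, and $J\n'=\n'$ if and only if $S=0$.

\subsection*{Parts (2) and (3)}
The existence of a subspace satisfying \eqref{star} is unchanged if $\n/\z$ is replaced by any real space $E$ mapping onto it, with the pulled back bracket. Indeed, images and preimages of spanning subspaces are spanning, and have the same $[L,L]$. Taking $E=V$, we see from (1) that \eqref{star} is necessary.

Conversely, assume \eqref{star}. By \eqref{shrink} there is a spanning $L\subset V_\C$ of dimension $\lceil q/2\rceil$ with $[L,L]\cap Z=0$. Applying \eqref{shrink} to $[L,L]^\perp$ gives $M\supset[L,L]$ of dimension $\lfloor p/2\rfloor$ with $M\cap\bar M=0$. Since $p\equiv q\pmod 2$, the spaces $L\cap V$ and $Z/\Im M$ have the same dimension, $0$ or $1$. So an isomorphism $\psi$ exists, which proves (2).

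If $p$ is even, this construction has $S=0$, so $J\n'=\n'$. If $p$ is odd and $\z\ne\n'$, choose $0\ne e\in\z/\n'$. Take a solution of \eqref{star} of dimension $(q-1)/2$ for $E=V/\R e$, and use its preimage as $L$. Then $S=\R e$, so $J$ is $2$-step. If $p$ is odd and $\z=\n'$, then $\dim S$ is odd for every $J$, so no $J$ is $2$-step. \qed

\begin{example}
The criterion is easy to apply. Let $p=2k+1\ge3$, and let $\ell_1,\dots,\ell_p$ be pairwise independent linear forms on $\R^2$. Let $V=\R^p\oplus\R^2$ and $Z=\R^p$. Let both summands of $V$ be abelian, and put $[x,y]=(\ell_j(y)x_j)_j$ for $x\in\R^p$, $y\in\R^2$. We claim that there is no complex structure. The case $p=3$ is the algebra $\n^5_{8,3}$ of \cite{BMT}.

Suppose $L$ satisfies \eqref{star}. Then $\dim L\ge k+2$ and $\dim[L,L]\le k$. The projection of $L$ to $\C^2$ contains a vector $y$ that is not proportional to a real one, and then $[\,\cdot\,,y]\colon\C^p\to\C^p$ is invertible. So $A=L\cap\C^p$ has dimension at most $k$. It follows that $\dim A=k$, that $L$ projects onto $\C^2$, and that $[L,L]=[A,y]=[A,\bar y]$. This nonzero space is invariant under the diagonal matrix with the distinct entries $\ell_j(\bar y)/\ell_j(y)$. Hence it contains a coordinate vector, a contradiction.
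\end{example}

\section{Dimension estimates}\label{s:est}

Fix real spaces $V,Z$ of dimensions $q,p$, and put $W=Z^*$, $P=\Hom(\Lambda^2V,Z)$ and $D=\dim P$. Write
\[
q=2m-\e,\qquad p=2b-\e,\qquad \e\in\{0,1\},\qquad N=\binom m2,\qquad a=N+\e-b .
\]
Then
\begin{equation}\label{delta}
\delta=m(m-\e)-ab .
\end{equation}
\emph{In this section we assume $a\ge1$, and all dimensions are complex.} In particular $m\ge2$.

Let $X=\Gr(m,V_\C)\times\Gr(b,W_\C)$. For $x=(L,B)\in X$ put $T_x=\Lambda^2L\otimes B$. Then
\[
\dim X=m(m-\e)+b(b-\e),\qquad \dim T_x=Nb,\qquad \delta=\dim X-Nb .
\]
Regard $\mu\in P_\C$ as a linear form on $\Lambda^2V_\C\otimes W_\C$, and define
\[
F(\mu)=\{x\in X:\mu(T_x)=0\}=\{(L,B):\mu(\Lambda^2L)\subset B^\perp\}.
\]
Call $(L,B)\in F(\mu)$ \emph{full} if $\mu(\Lambda^2L)=B^\perp$. Equivalently, the kernel of $\mu\colon\Lambda^2L\to Z_\C$ has dimension $a$.

The \emph{relative position} of $(L,B)$ and $(L',B')$ is
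\[
(s,v)=(\dim L\cap L',\ \dim B\cap B').
\]
For a pair $(s,v)$ put
\[
u=\binom s2+\e-v,\qquad d(s,v)=s(s-\e)+v(v-\e)-\binom s2v=s(s-\e)-uv .
\]
Thus $d(\e,\e)=0$ and $d(m,b)=\delta$. Call $(s,v)$ \emph{admissible} if $\e\le s\le m$, $\e\le v\le b$ and $u\le a$.

\begin{lemma}\label{adm}
If $x,y\in F(\mu)$ and $x$ is full, their relative position is admissible.
\end{lemma}

\begin{proof}
Let $x=(L,B)$ and $y=(L',B')$. The bounds on $s$ and $v$ are clear. The map $\mu$ sends $\Lambda^2(L\cap L')$ into $(B+B')^\perp$, which has dimension $v-\e$. Its kernel there has dimension at most $a$. So $\binom s2\le a+v-\e$.
\end{proof}

\begin{lemma}\label{num}
Let $(s,v)$, $(s_1,v_1)$, $(s_2,v_2)$ be admissible pairs different from $(m,b)$.
\begin{enumerate}
\item If $\delta\ge0$ and $(s,v)\ne(\e,\e)$, then $d(s,v)>0$.
\item If $\delta<0$, $s_1+s_2\le m+\e$ and $v_1+v_2\le b+\e$, then $d(s_1,v_1)+d(s_2,v_2)>\delta$.
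\end{enumerate}
\end{lemma}

\begin{proof}
An admissible pair with first entry $m$ equals $(m,b)$. So $s,s_1,s_2<m$.

\emph{Case $\e=0$.} Here $a+b=N$ and $u+v=\binom s2$. We claim that $uv(a+b)\le ab(u+v)$. This is clear if $u\le0$. Otherwise it follows from $uv\le ub$ and $uv\le av$. Since $ab=m^2-\delta$, we obtain
\[
d(s,v)\ \ge\ s^2-\binom s2\frac{m^2-\delta}N\ =\ \frac{s(m-s)}{m-1}+\frac{\delta}{N}\binom s2 .
\]
This proves (1) for $s>0$, and for $s=0$ we have $d(0,v)=v^2$. It also proves (2), because
\[
\binom{s_1}2+\binom{s_2}2\le\frac{(s_1+s_2)(m-2)}2<N .
\]

\emph{Case $\e=1$.} Here $s(s-1)=2(u+v-1)$, so
\begin{equation}\label{odd}
d(s,v)=2-(u-2)(v-2),\qquad \delta=2-(a-2)(b-2).
\end{equation}
If $v=1$, then $d=\binom s2\ge0$, with equality only for $s=1$. If $v=2$, or if $v\ge3$ and $u\le2$, then $d\ge2$. In the remaining case $3\le u\le a$, $3\le v\le b$ and $(u,v)\ne(a,b)$, so $d>\delta$. This proves (1). It also proves (2) unless both $d(s_i,v_i)$ are negative. In that case $3\le u_i\le a$ and $v_i\ge3$, so
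\[
d(s_1,v_1)+d(s_2,v_2)\ge4-(a-2)(v_1+v_2-4)\ge4-(a-2)(b-3)>\delta.\qedhere
\]
\end{proof}

For the rest of this section fix $x_i=(L_i,B_i)\in X$, $i=1,2$, with
\[
L_1+L_2=V_\C,\qquad B_1+B_2=W_\C .
\]
The spaces $H=L_1\cap L_2$ and $B_1\cap B_2$ have dimension $\e$. Hence $\Lambda^2L_1\cap\Lambda^2L_2=0$ and $T_{x_1}\cap T_{x_2}=0$.

For $y=(L,B)\in X$, let $(s_i,v_i)$ be the relative position of $y$ and $x_i$. Then $s_1+s_2\le m+\e$ and $v_1+v_2\le b+\e$. Put
\[
\gamma=\begin{cases}m+1-s_1-s_2&\text{if }H\cap L\ne0,\\ 0&\text{if }H\cap L=0.\end{cases}
\]
Partition $X$ into finitely many locally closed \emph{strata}, by fixing $s_1,s_2,v_1,v_2$ and $\dim H\cap L$.

\begin{lemma}\label{strata}
For a stratum $Y$ and a point $y\in Y$,
\begin{align}
\operatorname{codim}_XY&\ \ge\ \gamma+\sum_{i=1}^2\big(s_i(s_i-\e)+v_i(v_i-\e)\big),\label{codim}\\
\dim\big(T_y\cap(T_{x_1}\oplus T_{x_2})\big)&\ \le\ \gamma+\sum_{i=1}^2\binom{s_i}2v_i .\label{inter}
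\end{align}
\end{lemma}

\begin{proof}
The condition $\dim L\cap L_i=s_i$ has codimension $s_i(s_i-\e)$ in $\Gr(m,V_\C)$. By Kleiman's theorem \cite{Kl}, a subvariety of a Grassmannian meets a general translate of another in the sum of their codimensions, or not at all. The pairs $(L_1,L_2)$ with $L_1+L_2=V_\C$ form a single dense $GL(V_\C)$-orbit, so this applies to our two conditions. The same argument applies to $B$. This proves \eqref{codim} when $H\cap L=0$.

If $H\cap L\neq0$, then $\e=1$ and $H\subset L$. The subspaces $L\supset H$ form a Grassmannian $\Gr(m-1,V_\C/H)$, of codimension $m-1$ in $\Gr(m,V_\C)$. Applying the same argument inside it, we find that the conditions on $L$ have codimension at least
\[
m-1+\sum_i(s_i-1)^2=\gamma+\sum_is_i(s_i-1).
\]
So \eqref{codim} holds in this case too.

For \eqref{inter}, put $S_i=L\cap L_i$ and $K=\Lambda^2L\cap(\Lambda^2L_1\oplus\Lambda^2L_2)$. Let $\rho\colon V_\C\to V_\C/H=\rho L_1\oplus\rho L_2$ be the quotient map. View bivectors as skew maps from the dual space, so that a bivector lies in $\Lambda^2A$ if and only if its image lies in $A$. If $\xi\in K$, then $\rho\xi$ is block diagonal and has image in $\rho L$. Hence its $i$-th block has image in $\rho L\cap\rho L_i=\rho S_i$. The kernel of $\rho$ on $\Lambda^2L$ is $(H\cap L)\wedge L$, so
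\[
K\subset\Lambda^2S_1+\Lambda^2S_2+(H\cap L)\wedge L .
\]
When $H\cap L\ne0$, we have $H\wedge S_i\subset\Lambda^2S_i$, and $S_1+S_2$ has codimension $\gamma$ in $L$. So in all cases
\[
K=\Lambda^2S_1\oplus\Lambda^2S_2\oplus K_0,\qquad \dim K_0\le\gamma .
\]

Let $\tau\in T_y\cap(T_{x_1}\oplus T_{x_2})$. Then $\tau\in K\otimes B$; write $\tau=\tau_1+\tau_2+\tau_0$ according to the decomposition of $K$. The projection $K\to\Lambda^2L_1$ has kernel $\Lambda^2S_2$, so it is injective on $\Lambda^2S_1\oplus K_0$. It sends $\tau$ into $\Lambda^2L_1\otimes B_1$. Hence $\tau_1,\tau_0\in K\otimes B_1$. Likewise $\tau_2,\tau_0\in K\otimes B_2$. Therefore
\[
\tau\in\big(\Lambda^2S_1\otimes(B\cap B_1)\big)\oplus\big(\Lambda^2S_2\otimes(B\cap B_2)\big)\oplus\big(K_0\otimes(B_1\cap B_2)\big).
\]
Since $\dim B_1\cap B_2\le1$, this proves \eqref{inter}.
\end{proof}

\begin{proposition}\label{key}
Let $Q=\{\mu\in P_\C:x_1,x_2\in F(\mu)\}$. For all $\mu$ in a nonempty Zariski open subset of the linear space $Q$,
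\[
\dim F(\mu)\le\delta\ \text{ if }\delta\ge0,\qquad\quad F(\mu)=\{x_1,x_2\}\ \text{ if }\delta<0 .
\]
\end{proposition}

\begin{proof}
The restrictions $\Lambda^2L_i\to B_i^\perp$ of $\mu\in Q$ can be prescribed arbitrarily. Since $a\ge1$, both $x_i$ are full for general $\mu\in Q$. By Lemma \ref{adm}, $F(\mu)$ then meets only strata $Y$ for which both pairs $(s_i,v_i)$ are admissible.

For $y\in Y$, the requirement $y\in F(\mu)$ imposes $Nb-\dim(T_y\cap(T_{x_1}\oplus T_{x_2}))$ independent linear conditions on $Q$. In Lemma \ref{strata} the two terms $\gamma$ cancel, and we get
\[
\dim\{(\mu,y)\in Q\times Y:y\in F(\mu)\}\le\dim Q+\delta-d(s_1,v_1)-d(s_2,v_2).
\]
So for general $\mu\in Q$ the set $F(\mu)\cap Y$ has dimension at most $\delta-d(s_1,v_1)-d(s_2,v_2)$, and it is empty if this number is negative.

If $\delta\ge0$, then $d\ge0$ on all admissible pairs by Lemma \ref{num}(1), so $\dim F(\mu)\le\delta$. If $\delta<0$, Lemma \ref{num}(2) leaves only the strata with $(s_i,v_i)=(m,b)$ for some $i$. These are the points $x_1$ and $x_2$.
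\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

We keep the notation of Section \ref{s:est} and write $\cC=\cC_{p,q}$.

\subsection*{The case $a\le0$}
Here $\delta>0$ by \eqref{delta}, and $2N\le p$. Fix a spanning $L\subset V_\C$ of dimension $m$. Since $\dim L\cap\bar L\le1$, the sum $\Lambda^2L+\Lambda^2\bar L$ is direct. It is the complexification of a real subspace of dimension $2N\le p$, so a generic $\mu\in P$ is injective on it. Then $[L,L]$ meets its conjugate only in $0$, and Theorem \ref{A} gives a complex structure. This proves (1) and (2) when $a\le0$.

From now on assume $a\ge1$. Let $X^\circ\subset X$ be the set of pairs $(L,B)$ with both $L$ and $B$ spanning. It is nonempty and open in the classical topology. It consists of those $x$ for which $x$ and $\bar x$ have relative position $(\e,\e)$. By Theorem \ref{A} and \eqref{shrink}, for a surjective $\mu\in P$,
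\begin{equation}\label{crit}
\mu\in\cC\iff F(\mu)\cap X^\circ\ne\emptyset .
\end{equation}
For real $\mu$, the set $F(\mu)$ is invariant under conjugation.

\subsection*{Part (1)}
Consider the semialgebraic set
\[
\cI=\{(\mu,x)\in P\times X^\circ:x\in F(\mu)\}.
\]
Its fibre $P_x$ over $x\in X^\circ$ is a real form of the space $Q$ of Proposition \ref{key}, taken with $x_1=x$ and $x_2=\bar x$. So $\dim_\R P_x=D-2Nb$, and
\[
\dim_\R\cI=D+2\delta .
\]
By \eqref{crit}, $\dim\cC\le\min(D,D+2\delta)$.

Each $P_x$ contains surjective maps. Indeed, let $x=(L,B)$. The space $\Lambda^2L\oplus\Lambda^2\bar L$ is the complexification of a real subspace of $\Lambda^2V$ of codimension $(m-\e)^2\ge1$. We can choose $\mu\in P_x$ to map this subspace onto $\Im(B^\perp)$, which has codimension $\e$ in $Z$. On a complement $\mu$ is arbitrary.

Let $\cI'\subset\cI$ consist of the pairs $(\mu,x)$ such that $\mu$ is surjective and satisfies the conclusion of Proposition \ref{key} for $(x,\bar x)$. This is a semialgebraic set. Since $P_x$ is Zariski dense in $Q$, it contains a generic element of each fibre $P_x$. Hence
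\begin{equation}\label{small}
\dim_\R(\cI\setminus\cI')<D+2\delta=\dim_\R\cI' .
\end{equation}
The projection $\cI'\to\cC$ has fibres of real dimension at most $\max(0,2\delta)$. Thus $\dim\cC\ge\min(D,D+2\delta)$, which proves (1).

\subsection*{Part (2)}
Let $\delta>0$. We first show that a generic $\mu$ has many full solutions, and then that not all of them can lie outside $X^\circ$.

The complex variety $\{(\mu,x)\in P_\C\times X:x\in F(\mu)\}$ is a vector bundle over $X$, so it is irreducible of dimension $D+\delta$. Its projection to $P_\C$ is proper. By Proposition \ref{key}, the projection has a nonempty fibre of dimension at most $\delta$. Hence it is surjective, and every $F(\mu)$ has dimension at least $\delta$. The pairs $(\mu,x)$ with $x$ not full form a proper closed subvariety. So for general $\mu\in P_\C$ the non-full points of $F(\mu)$ form a set of dimension less than $\delta$. As $P$ is Zariski dense in $P_\C$, we conclude:
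\begin{equation}\label{many}
\text{for generic $\mu\in P$, the set of full points of $F(\mu)$ has real dimension $\ge2\delta$.}
\end{equation}

Let $X_{s,v}$ be the set of $x\in X$ such that $x$ and $\bar x$ have relative position $(s,v)$. A subspace $L$ with $\dim L\cap\bar L=s$ is determined by the real $s$-plane $S=L\cap V$ and by $L/S_\C$. So these subspaces form a set of real dimension at most
\[
s(q-s)+2(m-s)(q-m)=2m(m-\e)-s(s-\e).
\]
The same count for $B$ gives
\[
\dim_\R X_{s,v}\le2\dim_\C X-s(s-\e)-v(v-\e).
\]
For $x\in X_{s,v}$, a real $\mu$ vanishes on $T_x$ if and only if it vanishes on $T_x+T_{\bar x}$. This is $2Nb-\binom s2v$ independent real conditions. Therefore
\[
\dim_\R\{(\mu,x)\in P\times X_{s,v}:x\in F(\mu)\}\le D+2\delta-d(s,v).
\]
By Lemma \ref{num}(1), for generic $\mu\in P$ and every admissible $(s,v)\ne(\e,\e)$, the set $F(\mu)\cap X_{s,v}$ has real dimension less than $2\delta$.

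By Lemma \ref{adm}, applied to $x$ and $\bar x$, every full point $x\in F(\mu)$ lies in some $X_{s,v}$ with $(s,v)$ admissible. So by \eqref{many}, for generic $\mu$ some full point lies in $X_{\e,\e}=X^\circ$. Now \eqref{crit} proves (2).

\subsection*{Part (3)}
Let $\delta<0$. The first assertion follows from (1). By (1) and \eqref{small}, a generic $\mu\in\cC$ lies in the image of $\cI'$. For such $\mu$ we have $F(\mu)=\{x,\bar x\}$.

Let $J$ be any complex structure on this algebra, with triple $(L,M,\psi)$. Then $\dim L\ge m$, and $\dim L+\dim M=(p+q)/2$ gives $\dim M^\perp=b+\dim L-m$. If $\dim L>m$, then all pairs formed by an $m$-plane in $L$ and a $b$-plane in $M^\perp$ lie in $F(\mu)$. This is impossible because $F(\mu)$ is finite. So $(L,M^\perp)$ is $x$ or $\bar x$. Replacing $J$ by $-J$ conjugates $L$ and $M$, so we may assume it is $x$.

If $\e=0$, then $\psi$ is a map between zero spaces. If $\e=1$, then $\psi$ is determined up to a factor $t\in\R\setminus\{0\}$, and the automorphism $v+z\mapsto tv+t^2z$ multiplies $\psi$ by $t$. In both cases Theorem \ref{A}(1) shows that $J$ is determined up to automorphism.

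\subsection*{Part (4)}
Recall that $\delta>0$ if $a\le0$, so we still assume $a\ge1$.

Let $\e=1$, so that $a+b=N+1$. By \eqref{odd}, $\delta\le0$ requires $a,b\ge3$, and hence $m\ge4$. For $m=4$ this leaves $\{a,b\}=\{3,4\}$, where $\delta=0$. For $m\ge5$ we have $a+b\ge11$, so $a,b\ge3$ implies $\delta<0$.

Let $\e=0$, so that $a+b=N$ and $\delta=m^2-ab$. For $m\le5$ we have $ab\le N^2/4\le m^2$, and $ab=m^2$ only for $m=a=b=5$. For $m=6$ we have $\delta=(b-3)(b-12)$. For $m\ge7$ we have $2(N-2)<m^2<3(N-3)$. So $\delta<0$ if $a,b\ge3$, and $\delta>0$ otherwise.

Substituting $p=2b-\e$ and $q=2m-\e$ gives the stated lists. \qed

\section{Proof of Theorem \ref{C}}

Let $R$ be a finite-dimensional commutative $\C$-algebra with finitely many ideals. Examples are the finite products of algebras $\C[t]/(t^k)$. For $f\in R$ put
\[
\Gamma_f=\{(x,fx):x\in R\}\subset R\oplus R .
\]
For $R=\C^m$ the next lemma is a case of Rado's theorem on independent transversals \cite{Rado}. We need it for algebras with nilpotent elements.

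\begin{lemma}\label{rado}
Let $\pi\colon R\oplus R\to U$ be a linear map of complex vector spaces, and let $r=\max_f\dim\pi(\Gamma_f)$. Then there is an ideal $I\subset R$ with
\[
r=\dim\pi(I\oplus I)+\dim R/I .
\]
\end{lemma}

\begin{proof}
We use induction on $\dim R$, allowing the zero ring. If $r=\dim R$, take $I=0$. Otherwise put $\pi_f(x)=\pi(x,fx)$, and let $\Omega\subset R$ be the nonempty Zariski open set where $\rk\pi_f=r$. For $f\in\Omega$, let $I_f\ne0$ be the ideal generated by $\ker\pi_f$.

Let $f\in\Omega$, $x\in\ker\pi_f$ and $g\in R$. Choose $x_1,\dots,x_r$ whose images under $\pi_f$ are independent. For $\tau\in\C\setminus\{0\}$, the $r+1$ vectors
\[
\pi_{f+\tau g}(x_1),\ \dots,\ \pi_{f+\tau g}(x_r),\qquad \tau^{-1}\pi_{f+\tau g}(x)=\pi(0,gx)
\]
are dependent. Letting $\tau\to0$ gives $\pi(0,gx)\in\pi(\Gamma_f)$. So $\pi(0\oplus I_f)\subset\pi(\Gamma_f)$. Since $\pi(y,0)=\pi_f(y)-\pi(0,fy)$, it follows that
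\[
\pi(I_f\oplus I_f)\subset\pi(\Gamma_f).
\]

There are finitely many ideals, so $I_f$ equals a fixed ideal $I_0\ne0$ for all $f$ in a Zariski dense subset $\Omega_0\subset\Omega$. Let $R'=R/I_0$, and let $\pi'\colon R'\oplus R'\to U/\pi(I_0\oplus I_0)$ be the induced map. For $f\in\Omega_0$,
\[
r=\dim\pi(I_0\oplus I_0)+\dim\pi'(\Gamma_{f+I_0}).
\]
By density, the last term attains its maximum over $R'$ at some $f\in\Omega_0$. Apply the induction hypothesis to $\pi'$, and let $I$ be the preimage in $R$ of the resulting ideal.
\end{proof}

\begin{proposition}\label{pencil}
Let $E$ be a real vector space of dimension $2m$, and let $\mathcal B$ be a complex space of alternating forms on $E_\C$. Suppose that $\dim\mathcal B=1$, or that $\dim\mathcal B=2$ and $\mathcal B$ contains a nondegenerate form. Then there is a subspace $L$ with $E_\C=L\oplus\bar L$ on which all forms of $\mathcal B$ vanish.
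\end{proposition}

\begin{proof}
We first find an algebra $R=\prod_j\C[t]/(t^{k_j})$ and a linear isomorphism $\iota\colon R\oplus R\to E_\C$ under which every form in $\mathcal B$ has the shape
\begin{equation}\label{shape}
\big((x,y),(x',y')\big)\longmapsto\lambda(xy'-x'y),\qquad\lambda\in R^* .
\end{equation}
For a single form, possibly degenerate, a Darboux basis gives this with $R=\C^m$.

For two forms, the first of which is nondegenerate, we use the classical normal form of a skew pencil \cite{Th}. It says that the pair is a direct sum of pairs
\[
\begin{pmatrix}0&1_k\\-1_k&0\end{pmatrix},\qquad
\begin{pmatrix}0&J_k(c)\\-J_k(c)^{T}&0\end{pmatrix},
\]
where $J_k(c)$ is a Jordan block of size $k$ with eigenvalue $c$. Such a pair has the shape \eqref{shape} for $\C[t]/(t^k)$. The two functionals send $x$ to the coefficient of $t^{k-1}$ in $x$ and in $(c+t)x$. To see this, use the bases $(t^j)_j$ and $(t^{k-1-j})_j$ in the two summands. Taking the product over all blocks gives $R$ and $\iota$.

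Every form \eqref{shape} vanishes on every $\Gamma_f$. It remains to choose $f$ so that $\iota(\Gamma_f)$ is spanning. Conjugate elements of $R$ coefficientwise, and define a second complex linear isomorphism by $\iota'(w)=\overline{\iota(\bar w)}$. Then $\iota'(\Gamma_{\bar f})=\overline{\iota(\Gamma_f)}$.

Apply Lemma \ref{rado} to the algebra $R\times R$ and the map
\[
\big((x,x'),(y,y')\big)\longmapsto\iota(x,y)+\iota'(x',y').
\]
It gives ideals $I,I'\subset R$ with
\begin{align*}
\max_{f,g}\dim\big(\iota(\Gamma_f)+\iota'(\Gamma_g)\big)
&=\dim\big(\iota(I\oplus I)+\iota'(I'\oplus I')\big)+2m-\dim I-\dim I'\\
&\ge2\max(\dim I,\dim I')+2m-\dim I-\dim I'\ \ge\ 2m .
\end{align*}
So the determinant of $(x,x')\mapsto\iota(x,fx)+\iota'(x',gx')$ is a nonzero polynomial in $(f,g)\in R\times R$. The set $\{(f,\bar f)\}$ is a real form of $R\times R$, so the polynomial is nonzero at some point $(f,\bar f)$. Take $L=\iota(\Gamma_f)$.
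\end{proof}

\subsection*{Existence}
Let $E=\n/\z$. In case (2), $\dim E$ is even. In case (1), if $\dim E$ is odd, replace $E$ by $E\oplus\R$ and extend the bracket by zero. As noted in the proof of Theorem \ref{A}, this does not affect \eqref{star}.

Choose a spanning $B\subset Z_\C^*$ of dimension $\lceil p/2\rceil\le2$. In case (2) we can also require $B$ to contain a functional $\lambda$ with $\lambda\circ[\,,]$ nondegenerate. Indeed, this is a nonempty Zariski open condition on $B$, while being spanning is a nonempty open condition in the classical topology.

Proposition \ref{pencil} gives a spanning $L\subset E_\C$ with $[L,L]\subset B^\perp$. Since $B^\perp$ contains no nonzero real vector, Theorem \ref{A} gives a complex structure.

\subsection*{Sharpness}
It is enough to find surjective brackets $\mu\colon\Lambda^2E\to Z=\R^p$ for which \eqref{star} has no solution in $E_\C$. We then take $\n=E\oplus Z$, and add a factor $\R$ if the dimension is odd. By \eqref{shrink}, a solution would give spanning subspaces $L\subset E_\C$ and $B\subset Z^*_\C$, of dimensions $\lceil\frac12\dim E\rceil$ and $\lceil p/2\rceil$, with $\mu(\Lambda^2L\otimes B)=0$.

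Let $p\ge5$ and $\dim E=2m$. Then $B$ contains a $3$-plane $B_0$. The pairs $(L,B_0)$ depend on $m^2+3(p-3)$ complex parameters, and each pair imposes $3\binom m2$ linear conditions on the complexified bracket. For large $m$ the second number is greater. So a generic real $\mu$ has no solution. A generic $\mu$ is also surjective and almost nonsingular.

Let $p\in\{3,4\}$ and $E=U\oplus U'$, with $\dim U=10$ and $\dim U'=9$. Let $U$ and $U'$ be abelian, and let the bracket between them be a generic $\beta\in\Hom(U\otimes U',Z)$. Suppose that $L$ and $B$ exist, so $\dim L=10$ and $\dim B=2$. The projection $Y$ of $L$ to $U'_\C$ is spanning, so $j=\dim Y\ge5$. The space $A=L\cap U_\C$ has dimension $10-j$, and $\beta$ vanishes on $A\otimes Y\otimes B$. This imposes $2j(10-j)$ linear conditions on the complexification of $\beta$. The triples $(A,Y,B)$ depend on only
\[
j(10-j)+j(9-j)+2(p-2)\le2j(10-j)-j+4<2j(10-j)
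\]
complex parameters. So a generic $\beta$ has no solution. \qed

\end{document}
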